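\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lm}[dfn]{Lemma}
\newtheorem{para}[dfn]{}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{all}}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mnd}{\mathcal{M}^{\mathrm{nd}}}
\newcommand{\ZAR}{\pi_0^{\mathrm{ZAR}}}
\newcommand{\FPPF}{\pi_0^{\mathrm{fppf}}}
\newcommand{\fAut}{\mathbb{A}\mathrm{ut}\,}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Unipotent representations, one column at a time]{Moduli of nondegenerate unipotent representations, one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dan-Cohen proved that the nondegenerate $n$-dimensional representations of a unipotent group of width $w$ have a quasi-projective moduli space when $n\le w+1$. We give a short proof which uses only matrices over rings and Zariski gluing. Once the subrepresentation of dimension $n-1$ is fixed, each isomorphism class is a coset of a linear space, and a complement to that space gives a chart. By viewing the cosets as points of a Grassmannian, we then show that the bound on $n$ can be dropped.
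\end{abstract}

\maketitle

\section*{Introduction}

The aim of this note is to give an elementary proof of the main theorem of \cite{DC}. Let $\g$ be a finitely generated Lie algebra over a field $k$. Dan-Cohen defines a stack $\Mnd_n(\g)$ of \emph{nondegenerate} nilpotent representations of dimension $n$, and takes its fppf sheaf of isomorphism classes as moduli space. He shows that this sheaf is an algebraic space, and that it is a quasi-projective scheme if $n$ exceeds the \emph{width} of $\g$ by at most one. The moduli space of a unipotent group in characteristic zero is by definition that of its Lie algebra, so we speak only of Lie algebras, and we allow any characteristic. The preprint \cite{DC} was published in two parts \cite{DC1,DC2}; our references and comparisons are to the preprint.

The proof in \cite[\S9]{DC} divides by the whole unitriangular group at once. For a free Lie algebra, it expands the conjugation action as a system of polynomials and finds a slice by eliminating matrix entries one by one. This yields a moduli space of framed representations. A general $\g$ is then reached by fppf descent of closed immersions, which draws on the algebraic stacks and the rigidification of \cite[\S\S6--7]{DC}. Finally the framing is removed by a torus quotient.

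We use induction on $n$ instead. A representation of dimension $n$ is obtained from one of dimension $n-1$ by adding a column, and the changes of basis that remain move this column through a coset of a linear space. So the only quotient to be taken is that of a vector bundle by a subbundle. The polynomial elimination, the framings, the reduction to the free case and the theory of algebraic stacks all become unnecessary.

Several ingredients come from earlier work. The definitions are Dan-Cohen's, as are the statements \ref{standard}, \ref{homs}, \ref{corner}, \ref{ndwide} and \ref{locclosed} in substance; we prove all of these here. Our inductive step extends his treatment of $n=3$ in \cite[\S8]{DC} along the tower of \cite[\S11]{DC}. Lemma \ref{column} is a matrix form of the familiar classification of extensions by orbits on $\mathrm{Ext}^1$. Over a field, our representations are uniserial modules. Bongartz and Huisgen-Zimmermann \cite{BH} parametrize such modules by a subvariety of a Grassmannian in which the isomorphism classes are closed affine spaces. In the Grassmannian that we use, each class is a single point. For abelian $\g$, Haboush and Hyeon \cite{HH} identify the moduli space with an open part of a punctual Hilbert scheme. General criteria for the existence of quotients by unipotent groups are given in \cite{GP,BDHK}; we do not use them.

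The paper is arranged as follows. Section \ref{Flag} writes flag representations as matrices and computes the effect of a change of basis on the last column. Section \ref{Nondeg} identifies the nondegenerate representations of dimension at most $w+1$. Section \ref{Wide} then proves the theorem of \cite{DC}:

\begin{thmA}
If $\g$ has width $w$ and $n\le w+1$, then $\ZAR\Mnd_n(\g)$ is a quasi-projective $k$-scheme. In particular it equals $\FPPF\Mnd_n(\g)$.
\end{thmA}

\noindent Section \ref{Beyond} is not needed for this. It takes up the question, raised at the end of \cite[\S9]{DC}, of what happens for larger $n$. The isomorphism classes are still cosets, but their directions now vary, so we record each one as a point of a Grassmannian of affine subspaces. The outcome is:

\begin{thmB}
For every $n\ge1$, $\ZAR\Mnd_n(\g)$ is a quasi-projective $k$-scheme. In particular it equals $\FPPF\Mnd_n(\g)$.
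\end{thmB}

\noindent This also contains the algebraicity theorem of \cite[\S6]{DC}. We know of no earlier proof of it.

\subsection*{Notations and conventions}

\begin{para}
Fix generators $x_1,\dots,x_m$ of $\g$, with $m\ge1$. Rings are commutative $k$-algebras, and sheaves are defined on affine $k$-schemes. A representation $r$ on $A^n$ amounts to matrices $r(x_1),\dots,r(x_m)$ satisfying the relations of $\g$, which are polynomial equations in the entries. An identity such as $fr=r'f$ is understood to hold on each generator. We write $e_i$ for the standard column vectors and $e_{ij}$ for the matrix units.
\end{para}

\begin{para}\label{rank}
A row vector $\lambda\in A^m$ is \emph{unimodular} if its entries generate the unit ideal. It then defines a point $[\lambda]\in\PP^{m-1}(A)$. A map of finite free $A$-modules has \emph{constant rank} $d$ if its $(d+1)$-minors vanish and its $d$-minors generate the unit ideal, or equivalently if its cokernel is locally free of corank $d$. Its kernel and image are then direct summands, compatible with base change. In particular, a map which is injective on every fiber is a split injection.
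\end{para}

\begin{para}\label{facts}
We use the following standard facts; for (b) and (c) see \cite[4.5.14, \S5.1, \S5.3]{EGA}. Fact (c) is used only in Section \ref{Beyond}.
\begin{itemize}
\item[(a)] A Zariski sheaf covered by representable open subfunctors is a scheme, and a scheme is an fppf sheaf.
\item[(b)] A scheme which is quasi-affine (for instance affine) and of finite type over a quasi-projective $k$-scheme is quasi-projective.
\item[(c)] A Noetherian scheme $Y$ is quasi-affine if and only if $\mathcal O_Y$ is ample. A line bundle on $Y$ is ample if and only if its restriction to $Y_{\mathrm{red}}$ is ample.
\end{itemize}
\end{para}

\section{Flag representations}\label{Flag}

In this section $A$ is an arbitrary ring.

\begin{dfn}
Let $r$ be a representation of $\g$ on a locally free $A$-module $E$ of rank $n$. Put $E_0=0$, and let $E_{i+1}/E_i$ be the submodule of $E/E_i$ killed by $\g$. We call $r$ \textbf{flag} if the $E_i$ form a full flag of subbundles of $E$ whose formation commutes with base change. The representations on $E_j$, $E/E_i$ and $E_j/E_i$ are denoted by $r_j$, $r^i$ and $r^i_j$.

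A representation $r$ on $A^n$ is \textbf{standard} if its matrices are strictly upper triangular and each of the vectors
\[
\lambda_i=\big(r(x_1)_{i,i+1},\dots,r(x_m)_{i,i+1}\big),\qquad 1\le i<n,
\]
is unimodular.
\end{dfn}

\begin{lm}\label{standard}
A representation is flag if and only if it is Zariski locally isomorphic to a standard one. For a standard representation, $E_j=\langle e_1,\dots,e_j\rangle$.
\end{lm}

\begin{proof}
Let $r$ be standard and let $v$ be killed by $\g$. Reading $rv=0$ from the bottom up gives $v_n\lambda_{n-1}=0$, so $v_n=0$; then $v_{n-1}\lambda_{n-2}=0$, so $v_{n-1}=0$; and so on down to $v_2=0$. Thus $E_1=Ae_1$. Since $r^1$ is standard, induction gives the formula for $E_j$. The same holds after any base change, so $r$ is flag.

Conversely, a flag representation is strictly upper triangular in any local basis adapted to its flag. If $\lambda_i$ vanished at a point, then in the fiber there $\g$ would carry $e_{i+1}$ into $E_{i-1}$. This would put $e_{i+1}$ in $E_i$, contrary to compatibility with base change.
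\end{proof}

\begin{para}\label{homs}
A homomorphism $f:r\to r'$ of standard representations of rank $n$ respects the filtrations, so it is upper triangular. The $(i,i+1)$ entry of $fr=r'f$ reads
\[
f_{ii}\,\lambda_i=f_{i+1,i+1}\,\lambda'_i .
\]
It follows, first, that the points $[\lambda_1],\dots,[\lambda_{n-1}]$ are isomorphism invariants. They are therefore defined for every flag representation, and form its \textbf{constellation}. Second, if $\lambda_i=\lambda'_i$ for all $i$, then the diagonal of $f$ is constant. In particular, writing $N(r)$ for the module of strictly upper triangular matrices which commute with $r$, we have
\[
\operatorname{Aut} r=A^\times\times\big(1+N(r)\big).
\]
\end{para}

\begin{para}\label{setup}
Let $n\ge2$. Fix a standard representation $s$ of rank $n-1$ and a unimodular $\lambda\in A^m$. Let $H$ be the module of $(n-1)\times m$ matrices with last row zero, and let $H^\lambda=e_{n-1}\lambda+H$ be the set of those with last row $\lambda$. For $c\in H^\lambda$ with columns $c_1,\dots,c_m$, define
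\[
r_c(x_\alpha)=\begin{pmatrix}s(x_\alpha)&c_\alpha\\0&0\end{pmatrix}.
\]
Define also the linear map
\[
\Phi_c:N(s)\oplus A^{n-1}\to H,\qquad (g,v)\mapsto gc-sv,
\]
where $sv$ is the matrix with columns $s(x_\alpha)v$.
\end{para}

\begin{lm}\label{column}
Suppose $r_c$ is a representation. For $c'\in H^\lambda$, the matrices $r_{c'}$ form a representation isomorphic to $r_c$ if and only if $c'\in c+\im\Phi_c$. Moreover $\ker\Phi_c=N(r_c)$, where $(g,v)$ is identified with $\left(\begin{smallmatrix}g&v\\0&0\end{smallmatrix}\right)$.
\end{lm}

\begin{proof}
By \ref{homs}, any isomorphism $r_c\to r_{c'}$ is a scalar multiple of a matrix
\[
u=\begin{pmatrix}1+g&v\\0&1\end{pmatrix}
\]
with $g$ strictly upper triangular. Block multiplication shows that $ur_c=r_{c'}u$ if and only if $gs=sg$ and $c'=c+gc-sv$. This proves the first assertion, and taking $c'=c$ gives the second.
\end{proof}

\section{Nondegeneracy and width}\label{Nondeg}

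We recall the remaining definitions from \cite[\S\S4--6]{DC} and compare them.

\begin{dfn}
Every flag representation of rank $1$ is \textbf{nondegenerate}. Let $r$ be flag of rank $n\ge2$. Over a field, $r$ is nondegenerate if $r_{n-1}$ and $r^1$ are, and if $\dim\fAut r$ is as small as possible among flag representations of rank $n$ with this property over extension fields of $k$. Over a ring, $r$ is nondegenerate if $r_{n-1}$, $r^1$ and all fibers of $r$ are nondegenerate, and the group scheme $\fAut r$ is flat.

Let $\Mnd_n(\g)$ be the stack of nondegenerate representations of rank $n$. We abbreviate
\[
M_n=\ZAR\Mnd_n(\g),
\]
the Zariski sheaf associated to the presheaf of isomorphism classes. The associated fppf sheaf is denoted by $\FPPF\Mnd_n(\g)$.
\end{dfn}

\begin{dfn}
A flag representation is \textbf{wide} if the points of its constellation are distinct in every fiber. The \textbf{width} $w$ of $\g$ is the supremum of the integers $n-1$ such that $\g$ has a wide representation of dimension $n$ over some extension field of $k$.
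\end{dfn}

\begin{lm}\label{corner}
If $r$ is standard and wide of rank $n\ge2$, then $N(r)=Ae_{1n}$.
\end{lm}

\begin{proof}
Clearly $e_{1n}\in N(r)$. Suppose $f\in N(r)$ vanishes below the $l$-th superdiagonal, where $1\le l\le n-2$. For $1\le i<n-l$, the $(i,i+l+1)$ entry of $fr=rf$ reads
\[
f_{i,i+l}\,\lambda_{i+l}=f_{i+1,i+l+1}\,\lambda_i .
\]
The two vectors are independent in every fiber, so both coefficients vanish (\ref{rank}). Hence $f$ vanishes on the $l$-th superdiagonal too. By induction on $l$, only $f_{1n}$ can be nonzero.
\end{proof}

\begin{prop}\label{ndwide}
For $n\le w+1$, a flag representation $r$ of rank $n$ is nondegenerate if and only if it is wide.
\end{prop}

\begin{proof}
The case $n=1$ is trivial. Let $n\ge2$. By induction, either condition implies that $r_{n-1}$ and $r^1$ are both wide and nondegenerate, so we assume this. We may also assume that $r$ is standard.

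Suppose first that $A$ is a field. If $r$ is wide, then $\dim\fAut r=2$ by \ref{homs} and \ref{corner}. If not, then $n\ge3$ and $\lambda_{n-1}=t\lambda_1$ for some scalar $t$. In that case $N(r)$ contains $e_{1,n-1}+te_{2n}$ as well as $e_{1n}$, so $\dim\fAut r\ge3$. Since $n\le w+1$, the wide case does occur over some extension of $k$: take a subrepresentation of a wide representation of dimension at least $n$. So the minimum is $2$, and it is attained exactly when $r$ is wide.

Over any ring, it follows that $r$ is wide if and only if its fibers are nondegenerate. When this holds, \ref{corner} applied to all $A$-algebras gives $\fAut r\cong\mathbb G_m\times\mathbb A^1$ as an $A$-scheme, which is flat.
\end{proof}

\section{Moduli of wide representations}\label{Wide}

\begin{thm}\label{main}
If $\g$ has width $w$ and $n\le w+1$, then $\ZAR\Mnd_n(\g)$ is a quasi-projective $k$-scheme. In particular it equals $\FPPF\Mnd_n(\g)$.
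\end{thm}

The proof occupies \ref{charts}--\ref{glue}. The bound on $n$ plays no part in \ref{charts}.

\begin{para}\label{charts}
We have $M_1=\Spec k$. Let $n\ge2$, assume that $M_{n-1}$ is a quasi-projective scheme, and consider the map of sheaves
\[
p:M_n\to M_{n-1}\times\PP^{m-1},\qquad r\mapsto\big(r_{n-1},[\lambda_{n-1}]\big).
\]
A section of $M_{n-1}$ is locally the class of a standard representation. So for every sufficiently small affine open $S=\Spec B$ of the target, the inclusion of $S$ is given by a standard nondegenerate $s$ over $B$ and a unimodular $\lambda\in B^m$. We apply \ref{setup} to $s$ and $\lambda$, and to their base changes. For a $B$-algebra $A$, put
\[
X(A)=\{c\in H^\lambda_A \mid r_c\text{ is a nondegenerate representation}\},
\]
and let $Y(A)$ be the quotient of $X(A)$ by isomorphism of the $r_c$.

Then $p^{-1}(S)$ is the Zariski sheaf over $S$ associated to $Y$. Indeed, a section of $p^{-1}(S)$ is locally the class of a standard $r$ with $r_{n-1}\cong s$ and $[\lambda_{n-1}]=[\lambda]$. Changing the first $n-1$ basis vectors and rescaling the last one puts $r$ in the form $r_c$. Two such representations give the same section exactly when they are locally isomorphic. In particular, if $Y$ is representable, then $Y=p^{-1}(S)$.
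\end{para}

\begin{para}\label{slice}
Now let $n\le w+1$. Let $\Omega\subset M_{n-1}\times\PP^{m-1}$ be the open subscheme where the point of $\PP^{m-1}$ differs from every point of the constellation. By \ref{ndwide}, $p$ factors through $\Omega$. Take $S\subset\Omega$. Then every representation $r_c$ is wide, hence nondegenerate. So $X$ is the closed subscheme of the affine space $H^\lambda$ cut out by the relations of $\g$.

We claim that $Y$ is represented by a closed subscheme of $X$. If $n=2$, then $H=0$ and $Y=X$. Let $n\ge3$. By \ref{corner}, $N(s_A)=Ae_{1,n-1}$, and $e_{1,n-1}c=e_1\lambda$ for every $c\in H^\lambda_A$. Also $se_1=0$. Therefore $\im\Phi_c$ \emph{does not depend on $c$}: it is the image of the base change to $A$ of
\[
\phi:B^{n-1}\to H,\qquad (t,v_2,\dots,v_{n-1})\mapsto t\,e_1\lambda-sv,
\]
where $v=(0,v_2,\dots,v_{n-1})^{\mathsf T}$.

The map $\phi$ is injective on every fiber. Indeed, if $sv=te_1\lambda$, then $\g$ carries $v$ into $E_1$, so $v\in E_2$. The equation becomes $v_2\lambda_1=t\lambda$, and $S\subset\Omega$ forces $v_2=t=0$. Hence we may write
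\[
H=\im\phi\oplus C .
\]
By \ref{column}, each isomorphism class in $X(A)$ is a coset of $(\im\phi)_A$, so it has exactly one member in $e_{n-1}\lambda+C_A$. Thus $Y$ is represented by $X\cap(e_{n-1}\lambda+C)$, as claimed.
\end{para}

\begin{para}\label{glue}
The opens $S$ cover $\Omega$, and each $p^{-1}(S)$ is an affine scheme of finite type over $S$. By \ref{facts}(a), $M_n$ is a scheme, affine and of finite type over $\Omega$. By \ref{facts}(b) it is quasi-projective. Being a scheme, it is already an fppf sheaf, so it equals $\FPPF\Mnd_n(\g)$. \qed
\end{para}

\section{Variant: dimensions beyond the width}\label{Beyond}

From here on no relation between $n$ and $w$ is assumed.

\begin{thm}\label{all}
For every $n\ge1$, $\ZAR\Mnd_n(\g)$ is a quasi-projective $k$-scheme. In particular it equals $\FPPF\Mnd_n(\g)$.
\end{thm}

The proof occupies \ref{locclosed}--\ref{trivial}. Let $n\ge2$, and assume that $M_j$ is quasi-projective for all $j<n$. We will show that the functor $Y$ of \ref{charts} is a quasi-affine scheme of finite type; the theorem then follows as in \ref{glue}. If there is no nondegenerate representation of dimension $n$ over any field, then $M_n$ is the empty scheme. Otherwise, for $j\le n$, let $\nu_j$ be the common value of $\dim N(r)=\dim\fAut r-1$ on the standard nondegenerate representations of dimension $j$ over fields.

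\begin{para}\label{locclosed}
Let $\psi$ be a map of finite free $A$-modules whose source has rank $l$. The functor $A'\mapsto\ker\psi_{A'}$ is represented by $\Spec\Sym Q$, where $Q=\operatorname{coker}\psi^\vee$. The module $Q$ is finitely presented and is a direct summand of $\Sym Q$. So this \emph{kernel scheme} is flat with fibers of dimension $\nu$ if and only if $Q$ is locally free of rank $\nu$, that is, if and only if $\psi$ has constant rank $l-\nu$.

For standard $r$, let $\psi_r$ be the map $f\mapsto([f,r(x_\alpha)])_\alpha$ on strictly upper triangular matrices. By \ref{homs}, $\fAut r$ is the product of $\mathbb G_m$ with the kernel scheme of $\psi_r$. Unwinding the recursive definition, we find that a standard $r$ of rank at most $n$ is nondegenerate if and only if, for each subquotient $r'=r^i_j$ with $i<j$, the map $\psi_{r'}$ has constant rank $\binom{j-i}{2}-\nu_{j-i}$.

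This is a locally closed condition, given by minors. So $X$ is a subscheme of $H^\lambda$. Also, $N(s)$ is locally free and commutes with base change. We shrink $S$ to make $N(s)$ free, and put $R=N(s)\oplus B^{n-1}$.
\end{para}

\begin{para}\label{grass}
Let $c\in X(A)$. By \ref{column}, the map $\Phi_c:R_A\to H_A$ has the same kernel scheme as $\psi_{r_c}$. By \ref{locclosed}, it therefore has constant rank
\[
d=\nu_{n-1}+n-1-\nu_n .
\]
Let $\Gamma$ be the $S$-scheme whose $A$-points are the cosets $c+D\subset H^\lambda_A$, with $D$ a direct summand of $H_A$ of rank $d$. It is the total space of the quotient bundle $H/\mathcal D$ over the Grassmannian of rank $d$ subbundles $\mathcal D\subset H$. Since $\Gamma$ is affine over the Grassmannian and $S$ is affine, $\det\mathcal D^\vee$ is ample on $\Gamma$.

By \ref{column}, the isomorphism class of $c\in X(A)$ is the coset $c+\im\Phi_c$. Thus $Y$ is a subfunctor of $\Gamma$. Given a coset and \emph{any} member $c$ of it, the coset $c+D$ belongs to $Y$ if and only if
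\[
c\in X\qquad\text{and}\qquad\im\Phi_c=D .
\]
The first condition is locally closed. Where it holds, the second is an equality of two subbundles, so it is closed. Hence $Y$ is a subscheme of $\Gamma$, and in particular it is of finite type.

The line bundle $\det\mathcal D^\vee$ is ample on $Y$. By \ref{facts}(c), it remains only to trivialize it on $Y_{\mathrm{red}}$.
\end{para}

\begin{lm}\label{pivots}
Let $r$ be standard of dimension $n$ over a field $K$, and put
\[
P(r)=\{\,j \mid 1\le j<n,\ r^{n-j}\cong r_j\,\}.
\]
Then $f\mapsto(f_{jn})_{j\in P(r)}$ is an isomorphism $N(r)\to K^{P(r)}$.
\end{lm}

\begin{proof}
By the definition of the filtration, for $j\ge2$ each vector in $E_j\setminus E_{j-1}$ is carried into $E_{j-1}\setminus E_{j-2}$ by some $x_\alpha$. So such a vector generates $E_j$, and the $E_j$ are the only subrepresentations.

A nonzero $f\in N(r)$ therefore has image $E_j$ and kernel $E_{n-j}$ for some $j$ with $1\le j<n$, and then $j\in P(r)$. Since $fe_n$ generates $E_j$, its last nonzero coordinate is $f_{jn}$. This proves injectivity. Conversely, each $j\in P(r)$ arises in this way from a composite $E\to E/E_{n-j}\cong E_j\subset E$. The images of these composites in $K^{P(r)}$ form a triangular basis.
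\end{proof}

\begin{para}
For $1\le j<n$, the rules $r\mapsto r^{n-j}$ and $r\mapsto r_j$ define two morphisms $Y\to M_j$. Their equalizer $Z_j$ is closed because $M_j$ is separated. For a field $K$, the set $M_j(K)$ is just the set of isomorphism classes. So a $K$-point $r$ of $Y$ lies in $Z_j$ exactly when $j\in P(r)$.

By \ref{pivots}, each $P(r)$ has exactly $\nu_n$ elements. Hence the closed sets $Y_P=\bigcap_{j\in P}Z_j$, for the subsets $P\subset\{1,\dots,n-1\}$ of size $\nu_n$, partition $Y$. They are finite in number, so they are also open. It suffices to trivialize $\det\mathcal D$ on each $Y_P$, taken with its reduced structure.
\end{para}

\begin{para}\label{trivial}
Fix $P$, and let $R_P\subset R$ be the free submodule defined by $v_j=0$ for $j\in P$. Over an affine open $\Spec A\subset Y_P$, choose a member $c$ of the tautological coset. By \ref{column} and \ref{pivots}, $R_P$ is complementary to $\ker\Phi_c$ in every fiber. So $\Phi_c$ restricts to an isomorphism
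\[
\theta_c:(R_P)_A\xrightarrow{\ \sim\ }\mathcal D|_{\Spec A},
\]
and $\det\theta_c$ trivializes $\det\mathcal D$ there.

We claim that $\det(\theta_c^{-1}\theta_{c'})=1$ for any other choice $c'$. Since $A$ is reduced, we may check this after base change to an algebraically closed field. There, $c'\mapsto\det(\theta_c^{-1}\theta_{c'})$ is a polynomial function on the affine space $c+\im\Phi_c$. It has no zeros, so it is constant, and its value at $c'=c$ is $1$. The local trivializations therefore glue, which completes the proof of Theorem \ref{all}. \qed
\end{para}

\end{document}
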